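\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\title{Failure of P\'olya's inequality for planar membranes\\
constrained to a line field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We restrict the Dirichlet integral to vector-valued functions whose value at
each point lies on a prescribed complex line. A constant line gives the usual
membrane. For every line field, Weyl's law and the Berezin--Li--Yau
inequality keep their scalar constants, and P\'olya's inequality holds in
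dimension one. We prove that P\'olya's inequality fails in the plane, already
on a square and for a line field spanned by holomorphic polynomials. No
argument that remains valid for such fields can therefore prove the planar
P\'olya conjecture. This includes every argument based only on the two
standard plane-wave Bessel inequalities. The counterexample comes from
truncating the Fourier series of a weight with an exactly flat band. The
scalar conjecture itself is not decided.
\end{abstract}

\section{Introduction and main results}

The Dirichlet eigenvalues $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ of
a bounded open set $\Omega\subset\R^d$ are the squared frequencies of a
membrane with fixed edge. By Weyl's law they are asymptotic to
\[
 W_k(\Omega)=4\pi^2\Bigl(\frac{k}{\omega_d|\Omega|}\Bigr)^{2/d},
\]
where $\omega_d$ is the volume of the unit ball. P\'olya conjectured that
$\lambda_k(\Omega)\ge W_k(\Omega)$ for all $k$, and proved this for tiling
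domains~\cite{Polya}. For $d=2$ the bound reads
$\lambda_k\ge4\pi k/|\Omega|$.

One line of progress uses the geometry of the domain. Filonov, Levitin,
Polterovich, and Sher treated balls and circular sectors~\cite{FLPS}. Dai and
Sun found explicit corrections at every index on annular
sectors~\cite{DaiSun}. Tang and Wang proved the Dirichlet inequality on all
bounded simply connected planar domains~\cite{TW}, and the Neumann inequality
on the Lipschitz ones~\cite{TWN}. Baur turned their boundary monodromy into
an exact counting formula~\cite{Baur}. General multiply connected domains
remain open.

A second line applies to arbitrary open sets. Berezin~\cite{Berezin} and Li
and Yau~\cite{LiYau} obtained sharp averaged bounds from Bessel's inequality
for plane waves. In the plane these give $\lambda_k\ge W_k/2$. Wang and Xie
added a Bessel inequality for the energy inner product and reached the
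coefficient $0.5383\ldots$~\cite{WX}. Speciel reached $2/3$ by a trace
identity~\cite{Speciel}. It is natural to ask whether methods that ignore
geometry can reach the coefficient $1$. We prove an obstruction to this.

A \emph{line field} is a smooth map $F\colon\overline\Omega\to\C^N$ with
$|F|=1$. Let $\lambda_k(\Omega;F)$ be the min--max values of
\begin{equation}\label{eq:quotient}
 \frac{\int_\Omega|\nabla u|^2}{\int_\Omega|u|^2},
 \qquad u=gF,\quad g\in H^1_0(\Omega).
\end{equation}
The energy is the ordinary Dirichlet integral, and there is one degree of
freedom at each point. Constant $F$ gives $\lambda_k(\Omega)$. We call $F$
\emph{polynomial} if $d=2$ and $F=P/|P|$, where $P\colon\C\to\C^N$ is a
holomorphic polynomial map without zeros on $\overline\Omega$.

\begin{theorem}[Failure in the plane]\label{thm:main}
There is an absolute constant $c<1$ with the following properties.
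\begin{enumerate}
\item[(i)] There are a square $S$, a polynomial line field $F$, and an index
$n$ such that $\lambda_n(S;F)\le cW_n(S)$.
\item[(ii)] There is a doubly periodic line field $F$ on $\R^2$ such that,
for every nonempty bounded open $\Omega\subset\R^2$ and all sufficiently
large $k$,
\[
 \inf_{t>0}\lambda_k\bigl(\Omega;F(t\,\cdot)\bigr)\le cW_k(\Omega).
\]
\end{enumerate}
\end{theorem}

The next statement explains the bearing of this on the scalar conjecture. Its
proof adapts classical arguments.

\begin{proposition}[What the constraint preserves]\label{prop:survive}
Let $F$ be a line field on a bounded open set $\Omega\subset\R^d$. Let $u_j$
be orthonormal eigenfunctions of \eqref{eq:quotient}, with eigenvalues
$\lambda_j$ and unitary Fourier transforms $\widehat u_j$.
\begin{enumerate}
\item[(i)] $\lambda_k/W_k\to1$. If $d=1$, then $\lambda_k\ge W_k$ for all $k$.
\item[(ii)] $\sum_j|\widehat u_j(\xi)|^2\le(2\pi)^{-d}|\Omega|$ for all
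$\xi$, and $\sum_{j\le k}\lambda_j\ge\frac d{d+2}\,kW_k$ for all $k$.
\item[(iii)] If $F$ is polynomial, then also
$\sum_j\lambda_j^{-1}|\xi|^2|\widehat u_j(\xi)|^2\le(2\pi)^{-2}|\Omega|$.
\end{enumerate}
\end{proposition}

Thus the example in Theorem~\ref{thm:main}(i) satisfies Weyl's law and both
Bessel inequalities with the scalar constants, and it violates P\'olya's
inequality. A proof of the planar conjecture must contain a step that is
false for polynomial line fields. We stress that this falls short of deciding
the conjecture: the example is not a counterexample to the scalar statement.

P\'olya's inequality is known to fail for other operators. Frank, Loss, and
Weidl showed this for a constant magnetic field~\cite{FLW}, and Kwa\'snicki,
Laugesen, and Siudeja for the fractional Laplacian~\cite{KLS}. Both examples
change the energy, whereas \eqref{eq:quotient} only restricts it. In scalar
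terms,
\begin{equation}\label{eq:magnetic}
 |\nabla(gF)|^2=|\nabla g+iAg|^2+V|g|^2,\qquad
 A=-i\,\overline F\cdot\nabla F,\quad V=|\nabla F|^2-|A|^2,
\end{equation}
and Cauchy--Schwarz gives $V\ge|\operatorname{curl}A|$. This potential
removes the mechanism of~\cite{FLW}. For a constant field with
$V=|\operatorname{curl}A|$, the counting function per unit area equals the
Weyl term at each Landau level and is smaller in between.

We start from this case of equality. First we deform the field so that the
second Landau level stays exactly flat. The idea of producing degenerate
levels by a terminating chain of Laplace transformations is due to Novikov
and Veselov~\cite{NV}. We use a one-variable instance and verify it directly.
The Fourier coefficients of the deformed weight decay only exponentially,
while our realization of a weight by a holomorphic line field requires
Gaussian decay. We therefore delete all harmonics from some large index $m$
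onward. The first and second variations of the band then compete, and a
logarithmic term in a generating function shows that their sum is negative
for infinitely many $m$. The gain is roughly $e^{-2m^2}$, so our constant $c$
is extremely close to $1$.

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to a problem in one
variable. Section~\ref{sec:flat} constructs the flat band, and
Section~\ref{sec:coefficient} selects $m$. Section~\ref{sec:truncation}
carries out the truncation. Section~\ref{sec:scope} proves
Proposition~\ref{prop:survive}, and Section~\ref{sec:questions} gives a
related matrix problem. Appendix~\ref{sec:appendix} contains one low-order
expansion.

\section{Preliminaries and reduction to one variable}\label{sec:reduction}

Write $z=x+iy$ and $2\bar\partial=\partial_x+i\partial_y$. If $P$ is
holomorphic and $g\in C_c^\infty$, integration by parts gives
\begin{equation}\label{eq:dbar}
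 \int|\nabla(gP)|^2=\int|2\bar\partial(gP)|^2
 =\int|P|^2\,|2\bar\partial g|^2 .
\end{equation}
Hence the quotient \eqref{eq:quotient} depends only on the weight $|P|^2$.

\subsection{Admissible weights}

For a $2\pi$-periodic function $\kappa$, let $\kappa_j$ denote the
coefficient of $e^{ijx}$. Let $b>0$. We call a real trigonometric polynomial
$\kappa$ \emph{$b$-admissible} if
\begin{equation}\label{eq:admissible}
 \sum_{j\ne0}|\kappa_j|\,e^{j^2/(2b)}<\kappa_0 .
\end{equation}

\begin{lemma}\label{lem:realize}
If $\kappa$ is $b$-admissible, there is an entire map
$\Phi\colon\C\to L^2(\R)$ with $|\Phi(z)|^2=e^{bx^2/2}\kappa(x)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:admissible}, the function
\[
 \mu(t)=(2\pi b)^{-1/2}e^{-t^2/(2b)}\sum_j\kappa_je^{j^2/(2b)}e^{ijt/b}
\]
is positive. Gaussian integration gives
$\int e^{tx}\mu(t)\dd t=e^{bx^2/2}\kappa(x)$. Put
$\Phi(z)(t)=e^{tz/2}\sqrt{\mu(t)}$.
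\end{proof}

\subsection{Transfer to planar domains}

For $p\in\R$ write
\[
 X=x-p,\qquad G=e^{bX^2/2},\qquad\gamma=e^{-bX^2/2},\qquad
 \|f\|_p^2=\int_\R G\kappa|f|^2\dd x .
\]
The main estimate of the paper is the following. It is proved in
Section~\ref{sec:truncation}.

\begin{proposition}\label{prop:band}
There are $b>0$, a $b$-admissible $\kappa$, and constants $\Lambda<2b$ and
$C$ with the following property. For every $p\in\R$ there is a
two-dimensional space $\mathcal X_p\subset C^\infty(\R)$ on which
\begin{equation}\label{eq:band}
 \|f'\|_p^2\le\Lambda\|f\|_p^2,\qquad
 |f|+|f'|\le C(1+|X|)^4\gamma\,\|f\|_p .
\end{equation}
\end{proposition}

For comparison, when $\kappa=1$ the first two eigenfunctions of this quotient
are $\gamma$ and $X\gamma$, with eigenvalues $b$ and $2b$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Proposition~\ref{prop:band}]
Take $\Phi$ from Lemma~\ref{lem:realize} and let $T$ be large. Fix
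$\psi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
$\psi_p(x)=\psi((x-p)/\sqrt T)$. Consider the functions
\[
 g=\sum_pe^{-bpz/2}\,\psi_p(x)f_p(x),\qquad f_p\in\mathcal X_p,\quad
 p\in\frac{4\pi}{bT}\Z\cap[\sqrt T,\,T-\sqrt T].
\]
They are supported in $0<x<T$ and are $T$-periodic in $y$. Different values
of $p$ give different Fourier modes in $y$. Moreover,
\[
 |\Phi|^2|e^{-bpz/2}|^2=e^{-bp^2/2}G\kappa,\qquad
 2\bar\partial g=\sum_pe^{-bpz/2}(\psi_pf_p)'.
\]
By the second bound in \eqref{eq:band}, the cutoff $\psi_p$ changes
$\|f_p\|_p$ and $\|f_p'\|_p$ by $o(1)\|f_p\|_p$ as $T\to\infty$, uniformly in
$p$. The functions $g$ therefore form a space of dimension
\[
 n=(1+o(1))\,\frac{2bT^2}{4\pi},
\]
and over one period in $y$ they satisfy
\begin{equation}\label{eq:trial}
 \int|\Phi|^2|2\bar\partial g|^2\le(\Lambda+o(1))\int|\Phi|^2|g|^2 .
\end{equation}

Choose a real $\chi\in C_c^\infty(0,T+2\sqrt T)$ with
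$\sum_j\chi(y+jT)^2=1$ and $\chi'=O(T^{-1/2})$. Replace $g$ by $\chi(y)g$ and
integrate over the plane. The right-hand integral in \eqref{eq:trial} is
unchanged. On the left the cross term sums to zero, and the term containing
$\chi'^2$ adds $O(1/T)$ to the quotient. So \eqref{eq:trial} holds on an
$n$-dimensional subspace of $C_c^\infty(S)$, where $S=(0,T+2\sqrt T)^2$.

Now $W_n(S)=4\pi n/|S|\to2b>\Lambda$. Fix $T$ so large that the quotient on
this subspace is at most a constant smaller than $W_n(S)$. This remains true
if $\Phi$ is replaced by a Taylor polynomial $P$ of high degree. Such a $P$
has no zeros on $\overline S$ and takes values in a finite-dimensional space.
By \eqref{eq:dbar}, the functions $gP$ in our trial space have quotient
\eqref{eq:quotient} at most $c_0W_n(S)$, for some $c_0<1$. This gives~(i) for
any $c\in(c_0,1)$.

For (ii), choose $\vartheta\in C_c^\infty(S)$ with $0\le\vartheta\le1$ and
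$\vartheta=1$ on the supports of the trial functions. Normalize the nowhere
vanishing map $(\vartheta P,1-\vartheta)$ and extend it periodically. This
defines $F$. As $t\to\infty$, the set $\Omega$ contains
$(1+o(1))t^2|\Omega|/|S|$ period cells of $F(t\,\cdot)$. Each cell carries an
$n$-dimensional trial space with quotient at most $t^2c_0W_n(S)$. Take
\[
 t^2=\frac c{c_0}\,\frac{k|S|}{n|\Omega|}.
\]
For large $k$ the total dimension is at least $k$, and
$t^2c_0W_n(S)=cW_k(\Omega)$.
\end{proof}

\section{An exactly flat band}\label{sec:flat}

\subsection{The periodic weight}

We need small $2\pi$-periodic solutions of
\begin{equation}\label{eq:oscillator}
 \varphi''+b\,(e^{2\varphi}-1)=0 .
\end{equation}
Their existence is a case of Lyapunov's theorem on periodic orbits near an
equilibrium~\cite{SM}. We include a proof in order to fix the normalization.
Put $\theta=\zeta\partial_\zeta-\eta\partial_\eta$.

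\begin{lemma}\label{lem:lyapunov}
There are convergent real power series $Y(\zeta,\eta)=Y(\eta,\zeta)$ and
$\beta(\zeta\eta)$ such that $\theta^2Y=\beta\,(e^{2Y}-1)$ and
\[
 Y=\zeta+\eta+\tfrac13(\zeta^2+\eta^2)-2\zeta\eta+\cdots,\qquad
 2\beta=1+\tfrac43\zeta\eta+\cdots .
\]
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]_\nu$ select the monomials $\zeta^i\eta^j$ with $i-j=\nu$.
Write $1/(2\beta)=1+q(\zeta\eta)$ and $Y=\zeta+\eta+E$ with $[E]_{\pm1}=0$.
With $\mathcal N=(e^{2Y}-1-2Y)/2$, the equation reads
$(1+q)\theta^2Y-Y=\mathcal N$. For symmetric $E$ this is equivalent to
\[
 q=\frac{[\mathcal N]_1}{\zeta},\qquad
 [E]_\nu=\frac{[\mathcal N]_\nu}{(1+q)\nu^2-1}\quad(|\nu|\ne1).
\]
Use the algebra norm
$\|\sum a_{ij}\zeta^i\eta^j\|=\sum|a_{ij}|r_0^{i+j}$. On the set
$\|E\|+r_0\|q\|\le r_0^{3/2}$, these formulas define a map of size $O(r_0^2)$
and Lipschitz constant $O(r_0)$, in the norm $\|E\|+r_0\|q\|$. For small
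$r_0$ it has a fixed point. Since $\mathcal N=Y^2+\frac23Y^3+\cdots$, the
quadratic terms of $E$ are as stated, and
$q=(-4+\frac23+2)\zeta\eta+\cdots$.
\end{proof}

For small $\varepsilon>0$ put
\[
 \varphi(x)=Y(\varepsilon e^{ix},\varepsilon e^{-ix}),\qquad
 b=\beta(\varepsilon^2),\qquad w=e^{\varphi},\qquad\ell=e^{-\varphi}.
\]
Then $\varphi$ is real and even and solves \eqref{eq:oscillator}. Also
$1\le2b=1+O(\varepsilon^2)$.

The high harmonics of $w$ and $\ell$ are governed by
$\varphi_*(\zeta)=Y(\zeta,0)$. Let $R$ be its radius of convergence, which is
finite by Lemma~\ref{lem:coefficient} below. Write
\[
 e^{\varphi_*}=\sum_{j\ge0}A_j\zeta^j,\qquad
 e^{-\varphi_*}=\sum_{j\ge0}B_j\zeta^j,\qquad
 r=Re^{-1/10},\qquad\sigma=\frac\varepsilon r .
\]

\begin{lemma}\label{lem:fourier}
For small $\varepsilon$, the $j$th Fourier coefficient of any fixed
polynomial in $w$, $\ell$ and their derivatives is $O(\sigma^{|j|})$.
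Moreover,
\[
 w_j=\varepsilon^jA_j+O(\sigma^{j+2}),\qquad
 \ell_j=\varepsilon^jB_j+O(\sigma^{j+2})\qquad(j\ge0).
\]
The implied constants do not depend on $j$ or $\varepsilon$.
\end{lemma}

\begin{proof}
Fix $r_0<r<r_1<R$, with $r_0$ small. Regard $\varphi$ as the function
$Y(\zeta,\varepsilon^2/\zeta)$ of $\zeta=\varepsilon e^{ix}$. It is uniformly
bounded for $\varepsilon^2/r_0\le|\zeta|\le r_0$, and it equals
$\varphi_*+O(\varepsilon^2)$ for $r_0/2\le|\zeta|\le r_0$. Both $\varphi$ and
$\varphi_*$ solve $(\zeta\partial_\zeta)^2\varphi=b(e^{2\varphi}-1)$, with
values of $b$ that differ by $O(\varepsilon^2)$. Continue $\varphi$ along
rays. By analytic dependence on the data, it extends holomorphically up to
$|\zeta|=r_1$ and stays within $O(\varepsilon^2)$ of $\varphi_*$. The symmetry
$\zeta\mapsto\varepsilon^2/\zeta$ gives the inner extension. Now apply
Cauchy's estimates on $|\zeta|=r$ and $|\zeta|=\varepsilon^2/r$.
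\end{proof}

\subsection{The eigenfunctions and their energy density}

For real functions and a periodic coefficient $\rho$, write
\[
 Q[\rho](f,g)=\int_\R G\rho\,(f'g'-2bfg)\dd x,\qquad
 Q[\rho](f)=Q[\rho](f,f).
\]
Introduce the periodic differential operator
\begin{equation}\label{eq:D}
 \D=\ell^2\partial_x^4+2(b\ell^2-\ell\ell'')\partial_x^2
 +4b\ell\ell'\partial_x+(\ell''^2-2b\ell'^2).
\end{equation}

\begin{lemma}\label{lem:flat}
For every $p$, the function $f=(\ell'+bX\ell)\gamma$ satisfies
\begin{equation}\label{eq:flat}
 (Gwf')'=-2bGwf,\qquad G(f'^2-2bf^2)=\D\gamma .
\end{equation}
In particular $Q[w](f,\cdot)=0$. Furthermore $\D\ell=0$.
\end{lemma}

\begin{proof}
Put $U=\ell''/\ell=\varphi'^2-\varphi''$. Equation \eqref{eq:oscillator}
gives $U'=2b\varphi'=-2b\ell'/\ell$. With $H=b^2X^2-b$ we have
$f'=(\ell''-H\ell)\gamma$. Hence $Gwf'=U-H$ and $Gwf=\ell'/\ell+bX$. This
proves the first identity.

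For the second, expand $\gamma(\ell''-H\ell)^2-2b\gamma(\ell'+bX\ell)^2$ and
use
\[
 bX\gamma=-\gamma',\quad H\gamma=\gamma'',\quad
 b^2X^2\gamma=\gamma''+b\gamma,\quad
 H^2\gamma=\gamma''''+4b\gamma''+2b^2\gamma .
\]
Finally, $\ell'''=(U-2b)\ell'$, so
$\ell^2\ell''''=\ell\ell''^2-2b\ell^2\ell''-2b\ell\ell'^2$. This is the
identity $\D\ell=0$.
\end{proof}

\section{The coefficient inequality}\label{sec:coefficient}

The next lemma decides the sign of the perturbation.

\begin{lemma}\label{lem:coefficient}
The radius $R$ is finite. For every $C_0>0$ there are infinitely many $m$
such that
\begin{equation}\label{eq:coefficient}
 A_m-2(m^4-m^2)B_m\ge\frac{C_0}{m^2}A_m,\qquad A_m\ge\frac{R^{-m}}{3m^8}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof write $v=\varphi_*$ and $\theta=\zeta\partial_\zeta$. The
equation and its first integral are
\begin{equation}\label{eq:limit}
 \theta^2v=\tfrac12(e^{2v}-1),\qquad(\theta v)^2=\tfrac12(e^{2v}-1)-v .
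\end{equation}
For $j\ge2$, the first equation says that $j^2-1$ times the $j$th Taylor
coefficient of $v$ is the $j$th coefficient of $v^2+\frac23v^3+\cdots$. By
induction, all coefficients of $v=\zeta+\cdots$ are nonnegative. Hence
$|B_j|\le A_j$.

On $(0,R)$ the function $v$ increases. The second equation in
\eqref{eq:limit} forces blow-up at a finite value of $\log\zeta$, so
$R<\infty$. If $v$ stayed bounded as $\zeta\uparrow R$, the equation would
continue it analytically across $R$. This contradicts Pringsheim's theorem.
Thus $v\to+\infty$ as $\zeta\uparrow R$.

From \eqref{eq:limit},
\[
 \theta^2e^{-v}=-ve^{-v},\qquad
 \theta^4e^{-v}=e^{-v}\bigl(\tfrac12(e^{2v}-1)-2v+v^2\bigr).
\]
The numbers $J_m=A_m-2(m^4-m^2)B_m$ therefore have the generating function
\[
 J=e^v-2(\theta^4-\theta^2)e^{-v}=e^{-v}(1+2v-2v^2).
\]
Using \eqref{eq:limit} once more,
\[
 \theta^2J=(2v-3)e^v+(3+5v-10v^2+2v^3)e^{-v}.
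\]
Consequently, as $\zeta\uparrow R$,
\[
 \sum_m(m^2J_m-C_0A_m)\zeta^m=(2v-3-C_0)e^v+O(1)\longrightarrow+\infty .
\]
So $m^2J_m-C_0A_m\ge m^{-2}R^{-m}$ for infinitely many $m$. For these $m$ the
first inequality in \eqref{eq:coefficient} holds. The second follows from
$m^2J_m\le3m^6A_m$.
\end{proof}

\section{Truncation and the lowering of the band}\label{sec:truncation}

We now prove Proposition~\ref{prop:band}. The constant $C_0$ will be fixed in
Subsection~\ref{sec:completion}. Take a large $m$ satisfying
\eqref{eq:coefficient}, and put
\[
 \varepsilon=Re^{-m+1/2},\qquad\text{so that}\quad\sigma=e^{-m+3/5},
 \qquad\text{and}\quad\alpha=\varepsilon^mA_m .
\]
All implied constants in this section are independent of $m$, $p$ and $C_0$.

By \eqref{eq:coefficient} and Cauchy's estimate,
$\sigma^me^{-m/10}/(3m^8)\le\alpha=O(\sigma^m)$. It follows that
\begin{equation}\label{eq:negligible}
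 \frac{\sigma^{m+1}}{\alpha}+\frac{\sigma^{2m+1}}{\alpha^2}
 +\frac{\sigma^me^{-m^2}}{\alpha^2}=O\bigl(m^{16}e^{-2m/5}\bigr).
\end{equation}

\subsection{The truncated weight}

We delete the harmonics of $w$ of order at least $m$. We also adjust the
lower harmonics slightly, so that the first variation is almost independent
of $p$. Let $\D^*$ be the formal adjoint of \eqref{eq:D}. It preserves even
functions.

\begin{lemma}\label{lem:delta}
For large $m$ there is a smooth, even, real, periodic function $\delta$ with
the following properties.
\begin{enumerate}
\item[(a)] $\kappa=w+\delta$ is a $b$-admissible trigonometric polynomial.
\item[(b)] $\delta=-2\alpha\cos mx+O(\sigma^{m+1})$, uniformly in $x$.
\item[(c)] The function $h=\D^*\delta$ has $h_j=0$ for $1\le|j|<m$, and
\[
 h_m=-(m^4-m^2)\alpha+O(m^4\sigma^{m+1}),\qquad
 h_j=O(j^4\sigma^{m+1})\quad(j>m).
\]
\end{enumerate}
\end{lemma}

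\begin{proof}
For $i,j\ge1$, let $i^4M_{ij}$ be the coefficient of $\cos ix$ in
$\D^*\cos jx$. The operator $\D^*$ has the form
$\delta\mapsto\sum_{\nu\le4}\partial_x^\nu(c_\nu\delta)$, and it reduces to
$\partial_x^4+\partial_x^2$ at $\varepsilon=0$. Lemma~\ref{lem:fourier}
therefore gives
\begin{equation}\label{eq:M}
 M_{ii}=1-i^{-2}+O(\sigma),\qquad M_{ij}=O(\sigma^{|i-j|})\quad(i\ne j).
\end{equation}
We take $\delta=\sum_{j\ge1}d_j\cos jx$ with $d_j=-2w_j$ for $j\ge m$. The
other coefficients are to solve
\begin{equation}\label{eq:system}
 \sum_{j<m}M_{ij}d_j=s_i:=-\sum_{j\ge m}M_{ij}d_j\qquad(1\le i<m).
\end{equation}
Here $s_i=O(\sigma^{2m-i})$.

Let $\mathcal B=(M_{ij})_{2\le i,j<m}$ and $s'=(s_i)_{2\le i<m}$. Write
$M_{1\bullet}$ and $M_{\bullet1}$ for the corresponding parts of the first
row and column. By \eqref{eq:M}, $\mathcal B$ differs from
$\operatorname{diag}(1-i^{-2})$ by $O(\sigma)$ as an operator on $\ell^1$. It
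differs by $O(\sigma^{1/2})$ for the norm $\max_i\sigma^{i/2}|a_i|$. Hence
$\mathcal B^{-1}$ is uniformly bounded in both norms.

In the weighted norm $s'=O(\sigma^{3m/2})$. Eliminating $d_2,\dots,d_{m-1}$
from \eqref{eq:system} thus leaves
\[
 (M_{11}-M_{1\bullet}\mathcal B^{-1}M_{\bullet1})\,d_1
 =s_1-M_{1\bullet}\mathcal B^{-1}s'=O(\sigma^{3m/2}).
\]
By \eqref{eq:M} and Lemma~\ref{lem:schur}, the coefficient of $d_1$ is
\[
 M_{11}-\frac{M_{12}M_{21}}{M_{22}}+O(\sigma^3)
 =\frac83\varepsilon^2+O(\sigma^3).
\]
So the system is solvable, and $d_1=O(\sigma^{3m/2-2})=O(\sigma^{m+1})$.
Since $\|s'\|_{\ell^1}=O(\sigma^{m+1})$, we obtain
\[
 \sum_{j\ne m}|d_j|=O(\sigma^{m+1}),\qquad d_m=-2\alpha+O(\sigma^{m+2}).
\]
This proves (b). Together with \eqref{eq:M} and \eqref{eq:system}, it also
proves (c).

The function $\kappa=w+\delta$ has degree less than $m$. Its coefficients
satisfy $\kappa_0=1+O(\sigma)$ and $\kappa_j=O(\sigma^{|j|})$. Since
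$2b\ge1$, for $1\le j\le m-1$ we have
\[
 \sigma^je^{j^2/(2b)}\le e^{-j(m-j-3/5)}\le e^{-2(m-1)/5}.
\]
Hence \eqref{eq:admissible} holds for large $m$, which is (a).
\end{proof}

\subsection{The first variation}

Let $f$ be the function of Lemma~\ref{lem:flat}, and put
$Z=\int\gamma\dd x=\sqrt{2\pi/b}$. By \eqref{eq:flat} and
Lemma~\ref{lem:delta}(c),
\[
 Q[\delta](f)=\int_\R h\gamma\dd x=Z\sum_jh_je^{-j^2/(2b)}e^{ijp}
 =Zh_0+O\bigl(m^4\sigma^me^{-m^2}\bigr).
\]
Here we used $m^2/(2b)=m^2+O(1)$.

The mean $h_0$ is determined by $\D\ell=0$. Indeed,
$\int_0^{2\pi}h\ell\dd x=\int_0^{2\pi}\delta\,\D\ell\dd x=0$. By
Lemma~\ref{lem:fourier}, this gives
\[
 h_0\ell_0=-2\sum_{j\ge m}h_j\ell_j
 =2(m^4-m^2)\,\alpha\,\varepsilon^mB_m+O(m^4\sigma^{2m+1}).
\]
Since $\ell_0=1+O(\sigma)$, estimate \eqref{eq:negligible} yields
\begin{equation}\label{eq:first}
 Q[\delta](f)=Z\alpha^2\,\frac{2(m^4-m^2)B_m}{A_m}
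 +O\Bigl(\frac{\alpha^2}{m^2}\Bigr).
\end{equation}

\subsection{The second variation}

We add the corrector familiar from one-dimensional homogenization:
\[
 \chi=\frac{2\alpha}m\sin(mx)f',\qquad
 \chi'=2\alpha\cos(mx)f'+\frac{2\alpha}m\sin(mx)f''.
\]
Every derivative of $f$ is bounded by $\gamma$ times a polynomial in $|X|$,
uniformly in $p$ and $m$. Let $\Psi$ be $G$ times a product of two functions
among $f,f',f'',\gamma,\gamma'$. Two integrations by parts give
\begin{equation}\label{eq:oscillation}
 \int_\R\Psi\,e^{\pm imx}\dd x=O(m^{-2}),\qquad
 \int_\R\Psi\,e^{\pm2imx}\dd x=O(m^{-2}).
\end{equation}
Put
\[
 I=\int Gf'^2\dd x=\int H^2\gamma\dd x+O(\sigma)
 =2b^2Z+O(\sigma)=\frac Z2+O(\sigma).
\]
Use Lemma~\ref{lem:delta}(b), the bound $\kappa=1+O(\sigma)$, and
\eqref{eq:negligible} and \eqref{eq:oscillation}. They give
\begin{align*}
 2Q[\delta](f,\chi)
 &=-8\alpha^2\int G\cos^2(mx)f'^2\dd x+O(\alpha^2m^{-2})
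 =-4\alpha^2I+O(\alpha^2m^{-2}),\\
 Q[\kappa](\chi)
 &=4\alpha^2\int G\cos^2(mx)f'^2\dd x+O(\alpha^2m^{-2})
 =2\alpha^2I+O(\alpha^2m^{-2}).
\end{align*}
Because $Q[w](f,\cdot)=0$, we have
$Q[\kappa](f+\chi)=Q[\delta](f)+2Q[\delta](f,\chi)+Q[\kappa](\chi)$. Adding
\eqref{eq:first}, we obtain
\begin{equation}\label{eq:total}
 Q[\kappa](f+\chi)=-Z\alpha^2\,\frac{A_m-2(m^4-m^2)B_m}{A_m}
 +O\Bigl(\frac{\alpha^2}{m^2}\Bigr).
\end{equation}

\subsection{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Proposition~\ref{prop:band}]
The error constant in \eqref{eq:total} does not depend on $C_0$, and $Z>1$.
Fix $C_0$ to exceed that constant by $1$. For large $m$ satisfying
\eqref{eq:coefficient}, we then have
\[
 Q[\kappa](f+\chi)\le-\alpha^2/m^2\qquad\text{for every }p\in\R .
\]
Let $\mathcal X_p$ be the complex span of $f+\chi$ and $\gamma$. The other
two entries of the form on this space are
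\begin{align*}
 Q[\kappa](\gamma)&=\int(b^2X^2-2b)\gamma\dd x+O(\sigma)=-bZ+O(\sigma),\\
 Q[\kappa](f+\chi,\gamma)&=Q[\delta](f,\gamma)+Q[\kappa](\chi,\gamma)
 =O(\alpha/m^2).
\end{align*}
The last estimate uses Lemma~\ref{lem:delta}(b), \eqref{eq:negligible} and
\eqref{eq:oscillation}. The square of this off-diagonal entry is
$O(\alpha^2/m^4)$. So for large $m$ the real symmetric matrix of $Q[\kappa]$
is at most $-\alpha^2/(2m^2)$ times the identity.

Also $f+\chi=bX\gamma+O(\sigma)(1+|X|)^2\gamma$. Hence
$\|s(f+\chi)+t\gamma\|_p^2$ is comparable to $|s|^2+|t|^2$, uniformly in $p$.
Fix one such $m$. Both bounds in \eqref{eq:band} follow, with $2b-\Lambda$ a
positive multiple of $\alpha^2/m^2$. The weight $\kappa$ is $b$-admissible by
Lemma~\ref{lem:delta}(a).
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Surviving inequalities and the scope of the obstruction}
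\label{sec:scope}

\begin{proof}[Proof of Proposition~\ref{prop:survive}]
(i) The coefficients $A$ and $V$ in \eqref{eq:magnetic} are bounded. For
every $\tau>0$ the energy therefore lies between
$(1-\tau)\|\nabla g\|^2-C_\tau\|g\|^2$ and
$(1+\tau)\|\nabla g\|^2+C_\tau\|g\|^2$. The scalar Weyl law gives
$\lambda_k/W_k\to1$.

Let $d=1$ and $0<a<\pi/\sqrt{\lambda_k}$. By Wirtinger's inequality, a
function that vanishes on $s+a\Z$ has quotient at least $\pi^2/a^2$. So no
nonzero $u$ in the span of $u_1,\dots,u_k$ vanishes there. Vanishing at a
point of $\Omega$ is a single linear condition on $u=gF$. Hence
$k\le\#(\Omega\cap(s+a\Z))$ for every $s$. Averaging over $s$ gives
$k\le|\Omega|/a$. Now let $a\uparrow\pi/\sqrt{\lambda_k}$.

(ii) Write $u_j=g_jF$, so that the $g_j$ are orthonormal in $L^2(\Omega)$.
Apply Bessel's inequality to $\overline{F_\nu}\,e^{ix\cdot\xi}$ for each
component $F_\nu$ of $F$. This gives
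\[
 \sum_j|\widehat u_j(\xi)|^2\le(2\pi)^{-d}\sum_\nu\int_\Omega|F_\nu|^2
 =(2\pi)^{-d}|\Omega|.
\]
The function $\sum_{j\le k}|\widehat u_j|^2$ has integral $k$ and second
moment $\sum_{j\le k}\lambda_j$. Under the pointwise bound, the second moment
is smallest when the function equals that bound on a centered ball. As
in~\cite{LiYau}, this minimum is $\frac d{d+2}kW_k$.

(iii) The functions $2\bar\partial u_j/\sqrt{\lambda_j}$ are orthonormal, by
polarization of the first identity in \eqref{eq:dbar}. Since $P$ is
holomorphic, they are again scalar multiples of $F$. Apply the Bessel argument
of (ii) to them.
\end{proof}

By (ii), the sharp bound for eigenvalue sums holds for all line fields. It is
equivalent to the sharp bound for the Riesz mean of order one. The
obstruction, on the other hand, survives a small amount of averaging.

\begin{corollary}\label{cor:riesz}
For $S$ and $F$ as in Theorem~\ref{thm:main}(i), there are $\lambda>0$ and
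$s_0>0$ such that
\[
 \sum_j\bigl(\lambda-\lambda_j(S;F)\bigr)_+^s
 >\frac{|S|\,\lambda^{1+s}}{4\pi(1+s)}\qquad(0<s<s_0).
\]
\end{corollary}

\begin{proof}
Take $\lambda_n(S;F)<\lambda<W_n(S)$. As $s\downarrow0$, the left side has a
limit of at least $n$. The right side tends to $|S|\lambda/(4\pi)<n$.
\end{proof}

The square tiles the plane and is simply connected. So the arguments
of~\cite{Polya} and~\cite{TW} are examples of methods that do not extend to
line fields.

\section{A matrix problem and further questions}\label{sec:questions}

Let $\mathcal V\subset H^1(\R^d;\C^N)$ be finite-dimensional. Let
$\nu_{\mathcal V}(\xi,\lambda)$ be the number of negative eigenvalues of the
Hermitian form $\|(-i\nabla-\xi)u\|^2-\lambda\|u\|^2$ on $\mathcal V$.
Consider the inequality
\begin{equation}\label{eq:matrix}
 \int_{\R^d}\nu_{\mathcal V}(\xi,\lambda)\dd\xi
 \le\omega_d\lambda^{d/2}\dim\mathcal V .
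\end{equation}
No domain appears in it. It holds when $\dim\mathcal V=1$, because the form
is then negative at most on a ball of radius $\sqrt\lambda$.

\begin{proposition}\label{prop:matrix}
If \eqref{eq:matrix} holds in dimension $d$ for all $N$, $\mathcal V$ and
$\lambda$, then $\lambda_k(\Omega;F)\ge W_k(\Omega)$ for all $\Omega$, $F$
and $k$. In particular, \eqref{eq:matrix} would imply P\'olya's conjecture in
dimension $d$, and it is false for $d=2$.
\end{proposition}

\begin{proof}
Let $\lambda>\lambda_k(\Omega;F)$. Choose a $k$-dimensional space of
functions $u=gF$, with $g\in C_c^\infty(\Omega)$, on which the quotient is
less than $\lambda$. Let $\mathcal H$ be the operator associated with
\eqref{eq:quotient}. Let $\Pi$ be its spectral projection for $[0,L^2]$, and
let $\mathcal V$ be the range of $\Pi$.

Fix $0<\tau<1$ and let $|\xi|\le(1-\tau)L$. By \eqref{eq:magnetic},
\[
 \bigl\|(\mathcal H-|\xi|^2)^2(e^{ix\cdot\xi}u)\bigr\|=O(L^2)\|u\|
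 \qquad(L\to\infty).
\]
By the spectral theorem, $\rho=(1-\Pi)(e^{ix\cdot\xi}u)$ satisfies
$\|\nabla\rho\|+L\|\rho\|=O(L^{-1})\|u\|$. For large $L$, the functions
$\Pi(e^{ix\cdot\xi}u)$ therefore show that
$\nu_{\mathcal V}(\xi,\lambda)\ge k$. Now \eqref{eq:matrix} and Weyl's law
give
\[
 k(1-\tau)^dL^d\le\lambda^{d/2}\dim\mathcal V
 =(1+o(1))\,\lambda^{d/2}(2\pi)^{-d}\omega_d|\Omega|L^d .
\]
Letting $L\to\infty$ and then $\tau\to0$ gives $\lambda\ge W_k(\Omega)$. The
failure for $d=2$ follows from Theorem~\ref{thm:main}.
\end{proof}

Our construction depends on the exact equality at Landau levels, which is a
planar phenomenon. We do not know whether \eqref{eq:matrix} holds for
$d\ge3$. Nor do we know the infimum of $\lambda_k(\Omega;F)/W_k(\Omega)$ in
the plane. By Theorem~\ref{thm:main} and Proposition~\ref{prop:survive}, it
lies in $[1/2,1)$.

\appendix
\section{An elementary expansion}\label{sec:appendix}

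\begin{lemma}\label{lem:schur}
The matrix in the proof of Lemma~\ref{lem:delta} satisfies
\[
 M_{11}-\frac{M_{12}M_{21}}{M_{22}}=\frac83\varepsilon^2+O(\varepsilon^3).
\]
\end{lemma}

\begin{proof}
Let $D_{ij}$ be the coefficient of $\cos ix$ in $\D\cos jx$. Then
$M_{ij}=i^{-4}D_{ji}$, so the left side equals $D_{11}-D_{12}D_{21}/D_{22}$.
With $a=-2\varepsilon$, Lemma~\ref{lem:lyapunov} gives
\[
 \frac{\ell}{\ell_0}=1+a\cos x+\frac{a^2}{12}\cos2x+O(a^3),\qquad
 2b=1+\frac{a^2}3+O(a^4).
\]
The operator $\D$ is quadratic in $\ell$, and $\ell_0=1+O(a^2)$. So we may
take $\ell_0=1$. Substitution in \eqref{eq:D} yields
\begin{align*}
 \D\cos x&=\Bigl(-2a\cos x-\frac43a^2-\frac23a^2\cos2x\Bigr)\cos x\\
 &\qquad+\Bigl(2a\sin x+\frac43a^2\sin2x\Bigr)\sin x+O(a^3),\\
 \D\cos2x&=(12+16a\cos x)\cos2x+4a\sin x\sin2x+O(a^2).
\end{align*}
Thus $D_{11}=-a^2+O(a^3)$, $D_{21}=-2a+O(a^2)$, $D_{12}=10a+O(a^2)$ and
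$D_{22}=12+O(a)$. The required expression is
$-a^2+\frac53a^2+O(a^3)=\frac83\varepsilon^2+O(\varepsilon^3)$.
\end{proof}

\end{document}
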